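\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Weak $\mQ$-Fano 3-folds without key varieties]{Weak $\mQ$-Fano 3-folds without key varieties:\\ a Calabi--Yau moduli space}
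\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Many classes of Fano and $\mQ$-Fano 3-folds consist of the linear sections of one fixed variety, their key variety. We show that weak Fano 3-folds cannot all be classified in this way. We construct a complete deformation family of smooth weak Fano 3-folds, and four families of weak $\mQ$-Fano 3-folds with only $1/2(1,1,1)$-singularities, whose moduli spaces are birational to a rigid Calabi--Yau 3-fold. These moduli spaces are not uniruled, and none of the five families has a key variety.
\end{abstract}

\maketitle
{\small\tableofcontents}

\noindent 2020 \textit{Mathematics subject classification}: 14J45, 14J10, 14J32.

\section{\textbf{Introduction}}

\subsection{Background}

The ground field is $\mC$, except in Section \ref{sec:mid}, where we also reduce modulo $5$.

A projective variety $X$ with terminal singularities is \textit{weak $\mQ$-Fano} if $-K_X$ is nef and big, and \textit{$\mQ$-Fano} if $-K_X$ is ample. Gushel' and Mukai realized smooth prime Fano 3-folds of genus $7$ to $10$ as linear sections of homogeneous spaces (see \cite{Mu}). This suggested classifying $\mQ$-Fano 3-folds by finding, for each class, a \textit{key variety} of which all its members are sections \cite{R}. Takagi \cite{Tak1} does this for five classes with $1/2(1,1,1)$-singularities; for recent work in codimension four see \cite{Tak2}. His method belongs naturally to weak $\mQ$-Fano 3-folds: he first extends the anti-canonical model in the middle of a Sarkisov link, and then its small modifications.

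We ask how far this approach can reach. A key variety makes the moduli space of the class unirational. For smooth Fano 3-folds this is no restriction, since a general member of each of the 105 families is the zero locus of a section of a fixed vector bundle \cite{DFT}. We prove that for weak Fano 3-folds it is a real obstruction, even when they are smooth and their anti-canonical contraction is small. We know no earlier example of a complete family of weak Fano 3-folds with non-unirational moduli.

\subsection{The five classes}

We start from the double cover $W$ of $\mP^3$ branched along a general equisingular deformation of Barth's sextic with 65 nodes. Borrowing a term from \cite{Tak1}, we call $W$ the \textit{mid point}. We choose a particular projective small resolution $Y\to W$, and obtain $X$ by contracting $N$ disjoint planes of $Y$ to $1/2(1,1,1)$-singularities. For $N=0$ we have $X=Y$. The invariants are as follows.

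\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$N$ & $(-K_X)^3$ & $h^0(-K_X)$ & $\rho(X)$ & $e$\\
\hline\hline
$0$ & $2$ & $4$ & $14$ & $65$\\ \hline
$1$ & $5/2$ & $4$ & $13$ & $50$\\ \hline
$2$ & $3$ & $4$ & $12$ & $38$\\ \hline
$3$ & $7/2$ & $4$ & $11$ & $28$\\ \hline
$4$ & $4$ & $4$ & $10$ & $20$\\ \hline
\end{tabular}
\end{center}

\noindent Here $e$ is the number of irreducible curves on which $K_X$ is trivial.

\subsection{Main result}

Let $\sK$ be the moduli space of elliptic curves with a point of order $5$ and two further points. It is the fiber square of the universal elliptic curve over the modular curve $Y_1(5)$. That universal curve compactifies to a rational elliptic surface with singular fibers $I_5,I_5,I_1,I_1$ \cite{Be1}. The fiber square of this surface has a projective small resolution which is a rigid Calabi--Yau 3-fold \cite{Scho}. In particular, $\sK$ is not uniruled.

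\begin{thm}[Moduli theorem]\label{thm:main1}
For each $N$ with $0\le N\le4$, there are a dense Zariski open subset $M\subset\sK$ and a flat projective family $\{X_m\}_{m\in M}$ with the following properties.
\begin{enumerate}
\item Each $X_m$ is a weak $\mQ$-Fano $3$-fold whose singular locus consists of $N$ points of type $1/2(1,1,1)$. Its invariants are those in the table.
\item If $X_m\simeq X_{m'}$, then $m=m'$.
\item For every flat proper deformation $\{X'_t\}$ of $X_m$ over a reduced analytic germ $(T,0)$, there is a holomorphic map $\mu\colon(T,0)\to(M,m)$ such that $X'_t\simeq X_{\mu(t)}$ for all $t$ near $0$.
\end{enumerate}
\end{thm}

Thus the moduli space of each of the five classes is birational to a rigid Calabi--Yau 3-fold. This rules out key varieties.

\begin{thm}[Non-embedding theorem]\label{thm:main2}
Fix one of the five classes. Let $\Sigma$ be a projective variety of dimension $k+3$ with log terminal singularities, and let $L_1,\dots,L_k$ be $\mQ$-Cartier Weil divisors on $\Sigma$. Then a general $X_m$ is not isomorphic to any intersection $D_1\cap\dots\cap D_k$ with $D_i\in|L_i|$.
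\end{thm}

No positivity is assumed for $\Sigma$ or for the $L_i$. Proposition \ref{prop:unirat} excludes more generally any construction depending on a unirational parameter space. The proof has two by-products.

\begin{cor}\label{cor:by}
\begin{enumerate}
\item There is a lattice $\Lambda$ of rank $14$ such that a component of the moduli space of $\Lambda$-polarized $K3$ surfaces is birational to $\sK\times\mP^3$. This component is uniruled but not rationally connected.
\item The simple group $\mathrm{PSL}_2(\mF_{25})$ acts faithfully on $\sK$ by birational maps.
\end{enumerate}
\end{cor}

Much is known about Barth's sextic \cite{Ba}. The class group of its double solid and the planes in it were studied by Endra\ss\ \cite{En} and by Cheltsov, Przyjalkowski and Shramov \cite{CPS}. Catanese and his collaborators \cite{Ca} study an 18-dimensional family of sextics with 65 nodes, and relate their binary codes to the Doro--Hall graph, on which $\mathrm{PSL}_2(\mF_{25})$ acts. So the configuration of nodes and planes used below, its combinatorial symmetry, and the numbers 3 of moduli and 14 for the rank are not new. From this literature we use only Barth's theorem that his surface has 65 nodes, and we prove the other facts in the form we need. The relation between nets of lines and torsion points on a cubic is classical (cf.\ \cite{Yu}). Counting moduli through anti-canonical $K3$ surfaces follows Mukai and Beauville \cite{Be2}.

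\subsection{Structure of the paper}

\noindent Section \ref{sec:pre} collects facts on planes in nodal double solids and on a configuration over $\mF_5$.

\noindent Section \ref{sec:mid} constructs the family of mid points.

\noindent Section \ref{sec:moduli} identifies the base of this family with an open subset of $\sK$ (Theorem \ref{thm:K}) and describes the class group.

\noindent Section \ref{sec:main} constructs $Y$ and $X$, and proves Theorems \ref{thm:main1} and \ref{thm:main2} and Corollary \ref{cor:by}.

\subsection{Flow of the construction}

Modulo $\sqrt5$, Barth's equation becomes an invariant of a finite orthogonal group. This exhibits 26 planes, each touching the sextic along a cubic through 15 nodes, and these planes survive in every deformation that keeps the nodes. On one such cubic the 15 nodes are three cosets of a group of order 5, which gives a point of $\sK$. The whole sextic can be recovered from this point by solving linear equations. Hence $\sK$ parametrizes the sextics with \textit{labeled} nodes. Finally we find a projective small resolution with no combinatorial symmetry. Its isomorphism class then remembers the labels.

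\subsection{What remains open}

The divisor $-K_X$ is not ample in our examples. We do not decide whether some complete family of $\mQ$-Fano 3-folds, or of prime ones, has non-unirational moduli.

\vspace{5pt}
\noindent\textbf{Notation and Conventions}
\begin{itemize}
\item A \textit{node} is an ordinary double point.
\item For $z\in\mF_{25}$ we write $\bar z=z^5$, $\Nm z=z\bar z$ and $\Tr z=z+\bar z$. We fix a generator $\zeta$ of $\mu_6=\{\Nm z=1\}$, and $\theta$ with $\theta^2=2$. Thus $\ker\Tr=\theta\mF_5$ and $\Nm\theta=-2$.
\item The base $M$ is replaced by a dense open subset whenever convenient.
\end{itemize}

\section{\textbf{Preliminaries}}\label{sec:pre}

\subsection{Planes in a nodal double solid}\label{sub:planes}

Let $B=\{F=0\}\subset\mP^3$ be a sextic with only nodes, and set
\[
W:=\{y^2=F\}\subset\mP(1^4,3).
\]
Let $\iota$ be the covering involution, and let $H=-K_W$ be the pull-back of $\sO_{\mP^3}(1)$. For $D,D'\in\Cl W$, we write $D\cdot D'$ for their intersection number on a general $K3$ surface $S\in|H|$.

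A \textit{plane of $W$} is a surface $\Pi$ mapped isomorphically onto a plane $P\subset\mP^3$. Such a surface lies over $P$ exactly when $F|_P$ is a square, and then $\Pi+\iota\Pi\sim H$. We have
\[
H\cdot H=2,\qquad H\cdot\Pi=1,\qquad\Pi\cdot\Pi=-2.
\]
If $\Pi$ and $\Pi'$ lie over different planes, then $\{\Pi\cdot\Pi',\ \Pi\cdot\iota\Pi'\}=\{0,1\}$, and $\Pi\cdot\Pi'=0$ means that $\Pi\cap\Pi'$ is finite.

An \textit{orientation} of a node $p$ of $W$ is one of its two analytic small resolutions. Intersecting strict transforms with the exceptional curve gives a homomorphism $\gamma\colon\Cl W\to\mZ$ with $\gamma(H)=0$, by which we denote the orientation. The other orientation gives $-\gamma$. If $\gamma(D)\ne0$ at every node, then
\begin{equation}\label{eq:YD}
Y_D:=\Proj_W\bigoplus_{n\ge0}\sO_W(nD)
\end{equation}
is a projective small resolution of $W$. Its orientations are those positive on $D$.

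\begin{lem}\label{lem:planes}
Let $\gamma$ be an orientation of a node $p$.
\begin{enumerate}
\item If a plane $\Pi$ contains $p$, then $\gamma(\Pi)=\pm1$. Near $p$, its strict transform is isomorphic to $\Pi$ if $\gamma(\Pi)=1$, and is the blow-up of $\Pi$ at $p$ if $\gamma(\Pi)=-1$.
\item Let $\Pi,\Pi'$ be planes through $p$ lying over different planes of $\mP^3$. Then $\gamma(\Pi)=\gamma(\Pi')$ if and only if $\Pi\cdot\Pi'=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $F=c^2+lg$ with $\Pi=\{l=y-c=0\}$. Then $W$ is given by $(y-c)(y+c)=lg$, and the four factors are local coordinates because $p$ is a node. So we are in the standard local model.

(2) Suppose that $\Pi\cdot\Pi'=0$ but $\gamma(\Pi)\ne\gamma(\Pi')$. One strict transform contains the exceptional curve, and the other meets it in one point. The two surfaces then have an isolated intersection point in a smooth 3-fold, which is impossible. If $\Pi\cdot\Pi'=1$, we apply this to $\Pi$ and $\iota\Pi'$.
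\end{proof}

\subsection{A configuration over $\mF_5$}\label{sub:conf}

On $V=\mF_5^4$ we consider the quadratic form
\[
q=x_1^2+x_2^2+x_3^2+3x_0^2
\]
and the symmetric bilinear form $b$ with $b(v,v)=q(v)$. We set
\[
I:=\{[v]\in\mP(V)\mid q(v)=0\},\qquad J:=\{[v]\in\mP(V)\mid q(v)=\pm1\}.
\]
The \textit{block} of $j\in J$ is the set of elements of $I$ orthogonal to $j$. It is a smooth conic over $\mF_5$, so it has six elements and determines $j$. We identify $j$ with its block.

The discriminant of $q$ is not a square. Hence we may identify $(V,q)$ with $\mF_{25}\oplus\mF_5^2$ equipped with the form $\Nm z-st$. Then $I=\mF_{25}\cup\{\infty\}$, where $z$ stands for $[z,1,\Nm z]$ and $\infty$ for $[0,0,1]$. We put
\[
\xi_k(z):=\Tr(\zeta^{2k}z)\qquad(k=1,2,3).
\]
Any two of these linear forms are coordinates on $\mF_{25}$, and $\xi_1+\xi_2+\xi_3=0$.

\begin{lem}\label{lem:blocks}
\begin{enumerate}
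\item The blocks are the $15$ \emph{lines} $\{\xi_k=n\}\cup\{\infty\}$ with $n\in\mF_5$, and the $50$ \emph{circles} $\{\Nm(z-c)=r\}$ with $c\in\mF_{25}$ and $r=\pm1$.
\item One element of $I$ lies in $15$ blocks, two lie in exactly $3$, and three lie in at most one. Any three elements of $I$ are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
The point $z$ is orthogonal to $(c,s,t)$ when $\Tr(c\bar z)=s\Nm z+t$. For $s=1$ this reads $\Nm(z-c)=q(c,1,t)$. For $s=0$ the block contains $\infty$, and $\Nm c=\pm1$ means $c\in\mF_5^*\langle\zeta^2\rangle$. This gives (1). The quadric $q=0$ contains no $\mF_5$-line, and $\mathrm O(q)$ is doubly transitive on $I$ by Witt's theorem. So (2) follows from (1).
\end{proof}

\begin{lem}\label{lem:comb}
\begin{enumerate}
\item Suppose that $A\subset\mF_{25}$ contains $0,1,\zeta,\zeta^2$, and contains every circle that it meets in at least three points. Then $A=\mF_{25}$.
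\item A permutation of $I$ which preserves the set of blocks, fixes $0$ and $\infty$, and preserves the block $\theta\mF_5\cup\{\infty\}$, has the form $z\mapsto az$ or $z\mapsto a\bar z$ with $a\in\mF_5^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Call $w$ good if $A$ contains $w$ and the circle $w+\mu_6$. The element $0$ is good. Let $w$ be good and $\epsilon\in\mu_6$. Since $\zeta^{\pm1}-1\in\mu_6$, the circle $w+\epsilon+\mu_6$ contains $w$, $w+\epsilon\zeta$ and $w+\epsilon\zeta^{-1}$. So $w+\epsilon$ is good. As $\mu_6$ generates the additive group, every element is good.

(2) The permutation preserves the parallel class $\{\xi_3=n\}$. Conjugation exchanges the other two classes, so we may assume that all three are preserved. In the coordinates $(\xi_1,\xi_2)$ the map is then $(u,v)\mapsto(f(u),g(v))$, where $f(0)=g(0)=0$ and $f(u)+g(v)$ depends only on $u+v$. Hence $f=g$ is additive.
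\end{proof}

\section{\textbf{The mid point}}\label{sec:mid}

\subsection{Barth's sextic in characteristic 5}

\begin{defn}\label{def:adm}
An \textit{admissible sextic} consists of a sextic $B=\{F=0\}\subset\mP^3$ whose singular locus is a set of 65 nodes $p_j$ $(j\in J)$, and of 26 planes $P_i$ $(i\in I)$, subject to the following conditions.
\begin{itemize}
\item[(A1)] $p_j\in P_i$ if and only if $i\in j$.
\item[(A2)] No three of the planes contain a common line, and the planes $P_z$ $(z\in\mF_{25})$ have no common point.
\item[(A3)] $B|_{P_i}=2C_i$ for a reduced cubic $C_i$. The 15 nodes on $P_i$ are smooth points of $C_i$, and lie on no other cubic in $P_i$.
\item[(A4)] No line $P_i\cap P_{i'}$ is contained in $B$.
\end{itemize}
\end{defn}

By (A3), the plane $P_i$ is spanned by its nodes. So the planes are determined by the labeled nodes.

Let $\tau=(1+\sqrt5)/2$ and $r=x_1^2+x_2^2+x_3^2$. Barth \cite{Ba} proved that the singular locus of the sextic defined by
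\[
F_{\mathrm B}=4(\tau^2x_1^2-x_2^2)(\tau^2x_2^2-x_3^2)(\tau^2x_3^2-x_1^2)-(1+2\tau)\,x_0^2\,(r-x_0^2)^2
\]
consists of 65 nodes.

\begin{prop}\label{prop:five}
Let $\phi$ be the map raising each coordinate $x_i$ to the fifth power. Modulo $\sqrt5$, we have
\[
3F_{\mathrm B}(v)=q(v)^3-b(v,\phi v).
\]
This sextic over $\overline{\mF}_5$ is admissible, with $p_j=j$ and $P_i=i^\perp$.
\end{prop}

\begin{proof}
Modulo $\sqrt5$ we have $\tau=3$, $\tau^2=-1$ and $1+2\tau=2$. Using the identity
\[
3(x_1^2+x_2^2)(x_2^2+x_3^2)(x_3^2+x_1^2)=r^3-x_1^6-x_2^6-x_3^6,
\]
we obtain
\[
3F_{\mathrm B}=r^3-x_1^6-x_2^6-x_3^6-x_0^2(r-x_0^2)^2=(r+3x_0^2)^3-(x_1^6+x_2^6+x_3^6+3x_0^6).
\]

The partial derivatives vanish at $v\ne0$ exactly when $\phi v=q(v)^2v$. Then $q(v)\neq0$, and after rescaling we have $q(v)=1$ and $\phi v=v$. So the singular points are the 65 points of $J$. For such a $v$ and for $u\perp v$, the equation at $v+u$ is $3q(u)$ plus higher order terms. Hence they are nodes.

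Condition (A1) holds by definition. Condition (A2) follows from Lemma \ref{lem:blocks} (2), since the vectors $(z,1,\Nm z)$ span $V$. The equation is invariant under $\mathrm O(q)$, so it suffices to check (A3) for $P_\infty$ and (A4) for $P_\infty\cap P_0$. Over $\overline{\mF}_5$, the functions $z,\bar z$ become independent linear coordinates $z,z'$, and $\phi(z,z',s,t)=(z'^5,z^5,s^5,t^5)$. Up to a constant, the equation is
\[
z^6+z'^6-s^5t-st^5-2(zz'-st)^3.
\]
On $P_\infty=\{s=0\}$ it restricts to $(z^3-z'^3)^2$. So $C_\infty$ is the union of three concurrent lines. Each carries five nodes, and the common point is not a node. This gives (A3). Since $P_0=\{t=0\}$, we also obtain (A4).
\end{proof}

\subsection{Deforming the planes}

\begin{lem}\label{lem:lift}
Let $R$ be a complete noetherian local domain whose residue field is algebraically closed of characteristic $0$ or $5$. Let $\{F=0\}\subset\mP^3_R$ be a sextic whose closed fiber is admissible and whose geometric generic fiber has $65$ singular points. Then the geometric generic fiber is admissible, and its nodes specialize to the nodes with the same labels.
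\end{lem}

\begin{proof}
The relative singular scheme is finite over $R$, and its closed fiber consists of 65 reduced points. So it is a disjoint union of 65 closed subschemes of $\Spec R$. By the assumption, each of them is a section, and it is a node in every fiber. Blowing up these sections in the double cover $y^2=F$, we get a smooth projective $R$-scheme $\widetilde{\mathcal W}$, with exceptional divisors $E_j$ and relative canonical divisor $-H+\sum E_j$.

In the closed fiber, let $\widetilde\Pi$ be the strict transform of a plane over $P_i$. It is $\mP^2$ blown up at 15 points, with exceptional curves $E_j\cap\widetilde\Pi$ for $j\ni i$. By adjunction, its normal bundle is the pull-back of $\sO_{\mP^2}(-2)$, which has $H^0=H^1=0$. Hence the relative Hilbert scheme is \'etale at $\widetilde\Pi$, and $\widetilde\Pi$ extends to a divisor $\mathcal S\subset\widetilde{\mathcal W}$ that is smooth over $R$.

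By cohomology and base change, the sections of $H$ map $\mathcal S$ onto a plane $\mathcal P_i\subset\mP^3_R$, and $H^0(\mathcal S,3H)$ is the module of cubic forms on $\mathcal P_i$. So $y|_{\mathcal S}$ is a cubic form, and its square is $F|_{\mathcal P_i}$. If $i\in j$, then $E_j\cap\mathcal S$ is a nonempty relative Cartier divisor on $\mathcal S$. Hence $\mathcal P_i$ contains the $j$-th section. All remaining requirements of Definition \ref{def:adm} are open conditions.
\end{proof}

Applying Lemma \ref{lem:lift} to a complete discrete valuation ring over $\mZ_5[\sqrt5]$ with residue field $\overline{\mF}_5$, we see that Barth's sextic is admissible.

\subsection{The family of mid points}\label{sub:family}

Let $\sV$ be the variety of complex sextics whose singular locus consists of 65 nodes, together with a labeling of the nodes by $J$. It is open in the zero locus of $4\cdot65$ equations on $\mP^{83}\times(\mP^3)^{65}$. So every component has dimension at least $18$. We choose an irreducible component $\sV_0$ containing Barth's sextic. By Lemma \ref{lem:lift}, applied to a formal branch of $\sV_0$ at that point, a general member of $\sV_0$ is admissible.

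In the coordinates $(x_0:x_1:x_2:x_3)$, the five points
\[
(0:1:0:0),\quad(0:0:1:0),\quad(0:0:0:1),\quad(1:1:0:0),\quad(1:2:1:1)
\]
of $J$ form a projective frame. So the nodes with these labels form a frame for Barth's sextic, and hence for a general member of $\sV_0$. Let $M\subset\sV_0$ be the locus where they are the standard frame. Then $\mathrm{PGL}_4\times M$ is open in $\sV_0$. Thus $M$ is irreducible and
\begin{equation}\label{eq:dim}
\dim M\ge3.
\end{equation}
We shrink $M$ so that it is smooth, consists of admissible sextics, and meets no other component of $\sV$. For $m\in M$, we denote the sextic by $B_m$ and the double solid by $W_m$.

\section{\textbf{Moduli of the mid points}}\label{sec:moduli}

\subsection{Recovering the sextic from 25 lines}

\begin{prop}\label{prop:recover}
Let $(B,p_j,P_i)$ and $(B',p'_j,P'_i)$ be admissible sextics. Let $P$ \emph{(}resp.\ $P'$\emph{)} be a plane containing none of the nodes of $B$ \emph{(}resp.\ $B'$\emph{)} whose blocks are circles. Suppose that an isomorphism $P\to P'$ maps $P\cap P_z$ to $P'\cap P'_z$ for all $z\in\mF_{25}$. Then it extends to an automorphism of $\mP^3$ which maps $B$ to $B'$ and each $p_j$ to $p'_j$.
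\end{prop}

\begin{proof}
We may assume that $P=P'=\{x_0=0\}$ and that the isomorphism is the identity. Write
\[
P_z=\{l_z+c_zx_0=0\},\qquad P'_z=\{l_z+c'_zx_0=0\},
\]
where $l_z$ is a linear form in $x=(x_1,x_2,x_3)$. Let $U\subset\mC^{25}$ be the subspace of vectors $(a_z)$ with the following property: for each circle $j$ there is $u_j\in\mC^3$ such that $a_z=l_z(u_j)$ for all $z\in j$. Since $p_j$ and $p_j'$ lie off $P$, the vectors $c=(c_z)$ and $c'=(c'_z)$ belong to $U$.

Three planes labeled by elements of a circle $j$ meet only in $p_j\notin P$. So the corresponding three forms $l_z$ are linearly independent. Hence a vector of $U$ that vanishes at three points of a circle vanishes on the whole circle. By Lemma \ref{lem:comb} (1), we get $\dim U\le4$.

The space $U$ contains the 3-dimensional subspace $\{(l_z(u))_z\mid u\in\mC^3\}$. By (A2), neither $c$ nor $c'$ lies in it. Therefore $c'_z=ac_z+l_z(u)$ for some $a\ne0$ and $u\in\mC^3$. After the coordinate change $(x_0,x)\mapsto(ax_0,x+ux_0)$, which fixes $P$ pointwise, we have $P_z=P'_z$ for all $z\in\mF_{25}$.

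Every node is the intersection of three of these planes. Hence $p_j=p_j'$ for all $j$, and so $P_\infty=P'_\infty$. By (A3), the equations satisfy $F'=\lambda_iF$ on $P_i$ for some constants $\lambda_i$. By (A4), all $\lambda_i$ are equal to one constant $\lambda$. The sextic form $F'-\lambda F$ vanishes on 26 planes, so it is zero.
\end{proof}

\subsection{Identification with the Calabi--Yau 3-fold}

Let $B$ be admissible, and put $C:=C_\infty$. We write $p_k(n)\in C$ for the node whose block is the line $\{\xi_k=n\}\cup\{\infty\}$.

\begin{thm}\label{thm:K}
For general $m\in M$, the cubic $C$ is smooth, and $p_3(1)$ has order $5$ with respect to the origin $p_3(0)$. The map
\[
M\dashrightarrow\sK,\qquad m\mapsto\bigl((C,p_3(0)),\,p_3(1);\ p_1(0),\,p_2(0)\bigr)
\]
is birational.
\end{thm}

\begin{proof}
Suppose that $n_1+n_2+n_3=0$, and let $z$ be the element with $\xi_k(z)=n_k$ for all $k$. The line $P_z\cap P_\infty$ passes through the three nodes $p_k(n_k)$. By (A4), it is not contained in $C$. Hence
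\begin{equation}\label{eq:net}
\sO_C\bigl(p_1(n_1)+p_2(n_2)+p_3(n_3)\bigr)\simeq\sO_C(1).
\end{equation}
Comparing the triples $(n_1+1,n_2,n_3)$ and $(n_1,n_2+1,n_3)$, and likewise for the other indices, we see that
\[
\eta:=\sO_C\bigl(p_k(n+1)-p_k(n)\bigr)
\]
does not depend on $k$ or $n$. Summing over $n$, we get $\eta^{\otimes5}\simeq\sO_C$. Since $C$ is reduced and connected and $\omega_C\simeq\sO_C$, we have $h^0(\sO_C(p))=1$ for every smooth point $p$. So distinct smooth points are not linearly equivalent. It follows that $\eta$ has order 5, and that the plane cubic $C$, the bundle $\eta$ and the points $p_1(0),p_2(0)$ determine all 15 labeled points.

These points determine the 25 lines $P_z\cap P_\infty$. By Proposition \ref{prop:recover} with $P=P_\infty$, the projective equivalence class of $(C,\eta,p_1(0),p_2(0))$ therefore determines $m$.

There are only finitely many projective equivalence classes of singular reduced cubics, and each carries finitely many line bundles of order 5. So the points $m$ with singular $C$ form a set of dimension at most 2. By \eqref{eq:dim}, $C$ is smooth for general $m$. Its plane embedding is recovered from \eqref{eq:net}, so the map to $\sK$ is injective. As $\sK$ is irreducible of dimension 3, the map is birational by \eqref{eq:dim}.
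\end{proof}

From now on we regard $M$ as an open subset of $\sK$.

\subsection{The class group}\label{sub:cl}

We scale the equation of the generic sextic so that its restriction to $P_\infty$ is the square of a cubic form over $\mC(M)$. This defines the family $\{W_m\}$ together with a plane $\Pi_\infty$ over $P_\infty$. For $z\in\mF_{25}$, let $\Pi_z$ be the plane over $P_z$ with
\[
\Pi_z\cdot\Pi_\infty=0.
\]
The 52 planes $\Pi_i,\iota\Pi_i$ are then defined over $M$. Their intersection numbers, and the values of the orientations on them, do not depend on $m$.

\begin{prop}\label{prop:cl}
For $W=W_m$, the following hold.
\begin{enumerate}
\item $\Cl W$ has rank $14$, and the $52$ planes span $\Cl W\otimes\mQ$.
\item $W$ has no other plane.
\item Let $\gamma$ be an orientation of a node, and let $\Pi$ be a plane not containing this node. Among the six planes $\Pi'$ with $\gamma(\Pi')=1$, exactly three satisfy $\Pi\cdot\Pi'=0$.
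\item $\Pi_1\cdot\Pi_{-1}=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Consider the pairs $(m,P)$ where $P$ is a plane and $B_m\cap P$ is smooth. They form a 6-dimensional variety. A smooth plane sextic has only finitely many lines on which its equation is a square. So by Proposition \ref{prop:recover}, each projective equivalence class of curves arises from finitely many pairs. The $K3$ surfaces of degree 2 lying over these planes thus have 6 moduli, and a very general one, $S$, has Picard number at most $14$. The restriction $\Cl W\to\Pic S$ is injective by the Lefschetz theorem for class groups \cite{RS}. Moreover, $\rank\Cl W_m$ is constant on $M$, being $b_2-65$ for the blow-up of the nodes. Hence the negative definite space $H^\perp\subset\Cl W\otimes\mR$ has dimension at most $13$.

The 26 vectors $v_i:=\Pi_i-\frac12H$ of $H^\perp$ satisfy $v_i\cdot v_i=-\frac52$, and $v_i\cdot v_{i'}=\pm\frac12$ for $i\neq i'$. We use the standard bound for equiangular lines \cite{LS}. The matrix $A=(-v_i\cdot v_{i'})$ has $\tr A=65$ and $\tr A^2=325$. By the Cauchy--Schwarz inequality,
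\[
\rank A\ge65^2/325=13,
\]
with equality only if all nonzero eigenvalues are $5$. So equality holds. This proves (1), and shows that
\begin{equation}\label{eq:frame}
\sum_{i\in I}(u\cdot v_i)(v\cdot v_i)=-5\,u\cdot v\qquad\text{for all }u,v\in H^\perp.
\end{equation}

(2) Suppose that $\Pi$ is another plane, and take $u=v=\Pi-\frac12H$. The left side of \eqref{eq:frame} is $26/4$ and the right side is $25/2$, a contradiction.

(3) Take $v=\Pi-\frac12H$, and let $u$ be the vector representing the linear form $\gamma$. Then \eqref{eq:frame} becomes $\sum_{\Pi'}(\Pi\cdot\Pi'-\frac12)=0$.

(4) Let $\ell=-1+\theta\mF_5$. By Lemma \ref{lem:planes} (2), one orientation of the node $\ell\cup\{\infty\}$ has value 1 on $\Pi_\infty$ and on all $\Pi_z$ with $z\in\ell$. For $k=1,2$, let $z_k\in\ell$ be the element with $\xi_k(z_k)=\xi_k(1)$. The elements $z_1,z_2,-1$ are distinct. The same lemma, applied at the node whose block contains $1,z_k,\infty$, gives $\Pi_1\cdot\Pi_{z_k}=0$. Also $\Pi_1\cdot\Pi_\infty=0$. So (3) gives $\Pi_1\cdot\Pi_{-1}=1$.
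\end{proof}

\section{\textbf{Moduli theorem and non-embedding theorem}}\label{sec:main}

\subsection{A small resolution without symmetry}

Let $j_0$ be the block $\theta\mF_5\cup\{\infty\}$. By Lemma \ref{lem:planes} (2), the six planes $\Pi_i$ $(i\in j_0)$ have pairwise intersection number 0. So an orientation of a node takes the same value on all those that pass through the node. By Lemma \ref{lem:blocks} (2), each of the six contains $p_{j_0}$, shares two more nodes with each of the other five, and has four nodes lying on none of the others. We set
\[
D_0:=3\sum_{a\in\mF_5^*}\Pi_{a\theta}+\Pi_0-2\Pi_\infty.
\]
Then $\gamma(D_0)\neq0$ at every node on these six planes, and $\gamma(D_0)=0$ at all other nodes.

The circles $\pm\theta+\mu_6$ are disjoint from $j_0$, since $\Nm$ takes only the values $0,\pm2$ on $\theta\mF_5$. Let $\gamma^\pm$ be the orientations of these two nodes with $\gamma^\pm(\Pi_{1\pm\theta})=1$. They are not proportional, as their blocks differ. We choose an integral combination $D_1$ of the planes such that $\gamma(D_1)\ne0$ at every node and
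\begin{equation}\label{eq:D1}
\gamma^+(D_1)>0>\gamma^-(D_1).
\end{equation}

\begin{defn}
Let $Y_m\to W_m$ be the small resolution \eqref{eq:YD} given by $D=nD_0+D_1$ with $n\gg0$. We call its 65 orientations the \textit{chosen} ones.
\end{defn}

The $Y_m$ form a smooth projective family over $M$. For a plane $\Pi$, let $\beta(\Pi)$ be the number of chosen orientations with $\gamma(\Pi)=-1$.

\begin{lem}\label{lem:beta}
We have $\beta(\Pi)=0$ if and only if $\Pi=\Pi_{a\theta}$ with $a\in\mF_5^*$. The values of $\beta$ on $\Pi_0$, $\Pi_\infty$, $\iota\Pi_\infty$, $\iota\Pi_0$ and $\iota\Pi_{a\theta}$ are $2$, $6$, $9$, $13$ and $15$ respectively.
\end{lem}

\begin{proof}
At a node on $\Pi_i$ with $i\in j_0$, the value of the chosen orientation on $\Pi_i$ is the sign of the sum of the coefficients in $D_0$ of the planes through that node. This sum is negative only at the two nodes other than $p_{j_0}$ shared by $\Pi_0$ and $\Pi_\infty$, and at the four nodes lying on $\Pi_\infty$ alone. Together with $\beta(\Pi)+\beta(\iota\Pi)=15$, this gives the values for the twelve planes over $j_0$.

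Suppose that some other plane $\Pi$ has $\beta(\Pi)=0$. It shares a node with each $\Pi_{a\theta}$, and the chosen orientation there is 1 on both. By Lemma \ref{lem:planes} (2), $\Pi\cdot\Pi_{a\theta}=0$ for all four values of $a$. This contradicts Proposition \ref{prop:cl} (3).
\end{proof}

\begin{prop}\label{prop:asym}
If $Y_m\simeq Y_{m'}$, then $m=m'$.
\end{prop}

\begin{proof}
An isomorphism induces an isomorphism $W_m\to W_{m'}$ of anti-canonical models, and an automorphism of $\mP^3$ mapping $B_m$ to $B_{m'}$. By Proposition \ref{prop:cl} (2), it induces a permutation of the labels of the 52 planes. This permutation commutes with $\iota$, preserves intersection numbers, and permutes the 65 chosen orientations, viewed as functions on the set of planes. Let $\Gamma$ be the group of all permutations with these properties. It is enough to show that $\Gamma$ is trivial. For then the automorphism of $\mP^3$ preserves the labels of the nodes, so it fixes the standard frame and is the identity.

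The group $\Gamma$ preserves $\beta$, and it acts on $I$ preserving the set of blocks. By Lemma \ref{lem:beta}, it permutes the four planes $\Pi_{a\theta}$. So it preserves the block $j_0$, and then it fixes $\Pi_0$ and $\Pi_\infty$ by the same lemma. Hence it permutes the planes $\Pi_z$ and acts faithfully on $I$. By Lemma \ref{lem:comb} (2), $\Gamma$ lies in a group isomorphic to $\mZ/4\times\mZ/2$. It remains to exclude the three involutions of that group.

The involutions $z\mapsto-z$ and $z\mapsto-\bar z$ preserve the circle $\mu_6$, and exchange $\Pi_1$ and $\Pi_{-1}$. By Proposition \ref{prop:cl} (4) and Lemma \ref{lem:planes} (2), the chosen orientation of this node has opposite values on these two planes. So both involutions reverse it, and neither lies in $\Gamma$.

If $z\mapsto\bar z$ belonged to $\Gamma$, it would map $\gamma^+$ to $\gamma^-$. But by \eqref{eq:D1}, $\gamma^+$ is chosen and $\gamma^-$ is not.
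\end{proof}

\subsection{Moduli theorem}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
(1) The 3-fold $Y=Y_m$ is smooth, $-K_Y=H$ is nef, $H^3=2$, $h^0(H)=4$ and $\rho(Y)=14$. Let $\Theta_1,\dots,\Theta_4\subset Y$ be the strict transforms of the planes $\Pi_{a\theta}$. By Lemmas \ref{lem:beta} and \ref{lem:planes} (1), each is isomorphic to $\mP^2$ and contains no exceptional curve. By adjunction, its normal bundle is $\sO(-2)$. Two of them have finite intersection, so they are disjoint.

Let $f\colon Y\to X=X_m$ contract $\Theta_1,\dots,\Theta_N$ to $1/2(1,1,1)$-singularities. This is a projective contraction, and it can be performed in the family. Indeed, let $L$ be ample on $Y$ with $L|_{\Theta_i}=\sO(d_i)$. Then $2L+\sum_{i\le N}d_i\Theta_i$ is nef, is trivial exactly on the curves in these $\Theta_i$, and is semiample by the base point free theorem. We have
\[
f^*(-K_X)=H+\tfrac12(\Theta_1+\dots+\Theta_N).
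\]
This divisor is trivial on each of these $\Theta_i$, so it is nef. It follows that $(-K_X)^3=2+N/2$ and $h^0(-K_X)=4$. The $K_X$-trivial curves are the exceptional curves over the nodes lying on none of the $N$ planes. For $N=1,2,3,4$, these planes contain $15,27,37,45$ nodes in total. This gives the table.

(2) An isomorphism $X_m\simeq X_{m'}$ lifts to the blow-ups of the singular points. So Proposition \ref{prop:asym} applies.

(3) The $1/2(1,1,1)$-singularity is rigid \cite{Schl}. So we can blow up the singular points simultaneously, and obtain a deformation $\{Y'_t\}$ of $Y_m$.

By the Kawamata--Viehweg vanishing theorem, all sections of $-nK_{Y_m}$ with $n\geq0$ extend to the family. Hence so do the generators $x_0,\dots,x_3,y$ of the anti-canonical ring and their relation in degree 6. Completing the square, we get birational morphisms
\[
Y'_t\to W'_t=\{y^2=F_t\}\subset\mP(1^4,3),
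\]
where $F_t$ depends holomorphically on $t$. For $t$ near 0, $W'_t$ has only nodes, at most one near each node of $W_m$. The morphism is crepant and $W'_t$ is terminal, so it is a small resolution.

The 65 exceptional curves of $Y_m$ have normal bundle $\sO(-1)^{\oplus2}$, so they deform to $Y'_t$. They remain $K$-trivial and are contracted. Hence $W'_t$ has exactly 65 nodes, which we label by continuity. Moving five of them to the standard frame, we obtain a holomorphic map $\mu\colon T\to M$; here we use that $M$ meets no other component of $\sV$. Now $Y'_t$ and $Y_{\mu(t)}$ are simultaneous small resolutions of the same equisingular family, and they agree at $t=0$. So they have the same orientations, and are isomorphic. Since $\Theta_i$ deforms uniquely, the same planes are contracted on both sides. Therefore $X'_t\simeq X_{\mu(t)}$.
\end{proof}

\subsection{Non-embedding theorem}

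\begin{prop}\label{prop:unirat}
Let $\{Z_u\}_{u\in U}$ be a flat projective family over an irreducible unirational variety $U$. Then the points $m\in M$ such that $X_m$ is isomorphic to some $Z_u$ lie in a proper closed subset of $M$.
\end{prop}

\begin{proof}
Let $U_0$ be the set of $u$ such that $Z_u\simeq X_m$ for some $m=\mu(u)$. We may assume $U_0\ne\emptyset$. By Theorem \ref{thm:main1} (2) and (3), $U_0$ is open in the classical topology, and $\mu$ is well defined and continuous.

The graph of $\mu$ is the image of an Isom scheme, so it is a countable union of constructible subsets of $U\times M$. By Baire's theorem, one of them dominates $U$. Hence $\mu$ agrees with a rational map on a dense Zariski open subset of $U$. This map is not dominant, because $M$ is birational to a Calabi--Yau 3-fold and so is not unirational. By continuity, all of $\mu(U_0)$ lies in the closure of its image.
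\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $U\subset|L_1|\times\dots\times|L_k|$ be the open set where the scheme $D_1\cap\dots\cap D_k$ has dimension 3. Locally on $\Sigma$, there is a finite Galois cover, \'etale in codimension one, on which all $L_i$ become Cartier. It is log terminal, hence Cohen--Macaulay \cite[Ch.~5]{KM}, so the equations of the $D_i$ form a regular sequence on it. Taking invariants, we see that the Koszul complex built from the sheaves $\sO_\Sigma(-L_{i_1}-\dots-L_{i_p})$ resolves the structure sheaf of the intersection. So the Hilbert polynomial is constant on $U$, and the intersections form a flat family. Now we apply Proposition \ref{prop:unirat}.
\end{proof}

\subsection{Two by-products}

\begin{proof}[Proof of Corollary \ref{cor:by}]
(1) Take the $K3$ surfaces attached to the pairs $(m,P)$ in the proof of Proposition \ref{prop:cl}. Let $\Lambda$ be the primitive closure of the span of the 52 curves cut out by the planes. It has rank 14 and contains the ample class $H$, so we get a morphism to the 6-dimensional moduli space of $\Lambda$-polarized $K3$ surfaces \cite{Do}. An isomorphism of $\Lambda$-polarized surfaces preserves $H$ and each of these $(-2)$-curves. So the morphism is injective by Proposition \ref{prop:recover}, and it is birational onto a component.

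(2) Let $G\simeq\mathrm{PSL}_2(\mF_{25})$ be the commutator subgroup of $\mathrm O(q)$. It acts on $\sV$ by relabeling, and preserves admissibility. For $g\in G$, the proof of Theorem \ref{thm:K} applies also to the component $g\sV_0$, which therefore dominates $\sK$. By Proposition \ref{prop:recover}, two admissible sextics with the same image in $\sK$ are projectively equivalent as labeled sextics. So $g\sV_0=\sV_0$, and $G$ acts birationally on $\sK$.

The translation $z\mapsto z+w$ with $w\ne0$ is induced by an isometry of order 5, which lies in $G$. It replaces each $p_k(n)$ by $p_k(n+\xi_k(w))$. The three numbers $\xi_k(w)$ have sum zero and are not all zero, so they are not all equal. Hence the translation changes $p_1(0)-p_3(0)$ or $p_2(0)-p_3(0)$ by a nonzero multiple of $\eta$. So the action is nontrivial, and it is faithful because $G$ is simple.
\end{proof}

\end{document}
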